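\documentclass[a4paper,11pt,leqno,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem*{thm}{Theorem}
 \newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bw}{\boldsymbol{\omega}}

\begin{document}

\title{A Short Proof of the Expansion Theorem \\
for the One-Loop Approximation \\
of the Chern-Simons Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[0]{2020 \textit{Mathematics Subject Classification.}
Primary 57R56; Secondary 28C20.}
\footnotetext[0]{\textit{Key words and phrases.}
Chern-Simons integral, abstract Wiener space, Wilson line,
oscillatory integral, convergent expansion.}

\begin{abstract}\noindent
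We give an elementary proof of the theorem of Mitoma and Nishikawa on
the asymptotic expansion of the one-loop Chern-Simons integral of
regularized Wilson lines. The theorem is reduced to a one-dimensional
Gaussian integral and dominated convergence. The proof also shows that
the expansion converges at every level.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect:1}
Witten~\cite{Witten} expressed invariants of links in three-manifolds
as formal integrals of Wilson lines over a space of connections.
Rigorous versions of these \emph{Chern-Simons integrals} were given by
Albeverio and Sch\"afer~\cite{AS} for Abelian gauge groups, and by
Albeverio and Sengupta~\cite{ASe} for non-Abelian ones.
Mitoma and Nishikawa~\cite{MN} combined the perturbative formulation of
Bar-Natan and Witten~\cite{BW} with It\^o's definition of the Feynman
integral~\cite{Ito}. They realized the one-loop approximation on an
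abstract Wiener space and found its expansion in the level $k$.
For later work in this direction, see Albeverio and Mitoma~\cite{AM}.

The proof in~\cite{MN} rests on the change of variables formula of
Malliavin and Taniguchi~\cite[Theorem 7.8]{MT} for analytic Wiener
functionals. To apply it, the $H$-derivatives of all orders of the
Wilson line are estimated, with the help of Fernique's theorem.
The limiting holonomy is then constructed by a continuity criterion
for stochastic processes, and convergence to it is obtained from
moment estimates for dyadic Riemann sums.
The purpose of this paper is to prove the same theorem without any of
these steps.

We first recall the statement; all terms are defined in
Sections~\ref{sect:2}--\ref{sect:5}.
Let $Q=Q_{A_0}$ be the twisted Dirac operator of an acyclic flat
connection $A_0$ on a closed three-manifold. Let $(B,H,\mu)$ be the
abstract Wiener space over its Sobolev space $H=H_p$, and $CS(x)$ the
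quadratic form of $Q$, extended to $B$.
Let $F^\epsilon_{A_0}$ be the $\epsilon$-regularized Wilson line and
$F^{\epsilon,m}_{A_0}$ its homogeneous part of degree $m$.
The normalized one-loop integral is
\begin{equation}\label{eq:def}
 I_{CS}(F^\epsilon_{A_0})=\limsup_{n\to\infty}\frac1{Z_n}
 \int_B F^\epsilon_{A_0}(\sqrt n x)\,e^{\ii kCS(\sqrt n x)}\mu(dx),
\end{equation}
where $Z_n=\int_B e^{\ii kCS(\sqrt n x)}\mu(dx)$.

\begin{thm}[Mitoma and Nishikawa]
Let $\epsilon>0$, and put
\[
 R_k=\bigl\{-2\ii k(I+Q^2)^{-p}Q\bigr\}^{-1/2},\qquad
 J^{\epsilon,m}_{CS}=k^{m/2}\int_B F^{\epsilon,m}_{A_0}(R_kx)\,\mu(dx).
\]
Then, for every positive integer $N$,
\[
 I_{CS}(F^\epsilon_{A_0})=\int_B F^\epsilon_{A_0}(R_kx)\,\mu(dx)
 =\sum_{m<N}k^{-m/2}J^{\epsilon,m}_{CS}+O(k^{-N/2}).
\]
\end{thm}

Our proof uses two observations.
First, the regularized currents are smooth forms, so $R_k$ takes them
into $B^*$. Hence $F^\epsilon_{A_0}(R_kx)$ is an ordinary holonomy
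expression for every $x\in B$.
Second, the Wilson line is a superposition of products of linear
functionals, with weights that do not depend on the operator applied
to $x$. It is therefore enough to change variables, and to let
$n\to\infty$, in a single such product. One estimate then justifies
every interchange of limits and also bounds the remainder.
It shows in addition that the upper limit in \eqref{eq:def} is a
limit, and that $I_{CS}(F^\epsilon_{A_0})$ is an entire function
of $1/k$.

The model is that of~\cite{MN}. The bound on the eigenvalues of $R_k$
and the balance between Gaussian moments and volumes of simplices also
occur there. Integrating a Wilson line term by term is the usual
procedure of perturbation theory (see, for instance,
Bar-Natan~\cite{BN}). Computing an oscillatory integral by superposition
is the method of Albeverio and H{\o}egh-Krohn~\cite{AHM}, who use
exponentials where we use products of linear functionals
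(see also~\cite{MNT}). No result of~\cite{MN} or~\cite{MT} is used
below.

Section~\ref{sect:2} fixes the setting, and Section~\ref{sect:3}
defines the holonomy. The superposition formula is derived in
Section~\ref{sect:4}, and the theorem is proved in
Section~\ref{sect:5}. Section~\ref{sect:6}, which is not needed for the
proof, computes a coefficient in terms of a linking number.

All complex square roots are taken on the principal branch.

\section{One-loop approximation}
\label{sect:2}
Let $M$ be a closed oriented Riemannian three-manifold, and $G$ a
compact, connected, simply connected simple Lie group. Fix a basis
$E_1,\dots,E_d$ of its Lie algebra $\mathfrak g$. The metric and the
basic inner product of $\mathfrak g$ define an $L^2$ inner product
$(\,\ ,\ )_+$ on the space of smooth forms
$\Omega_+=\Omega^1(M,\mathfrak g)\oplus\Omega^3(M,\mathfrak g)$.
Let $A_0\in\Omega^1(M,\mathfrak g)$ be a flat connection. As
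in~\cite{MN}, we assume that $H^0(M,d_{A_0})=H^1(M,d_{A_0})=0$.
In the Lorentz gauge, the quadratic part of the Chern-Simons action at
$A_0$ is the quadratic form of the \emph{twisted Dirac operator}
\[
 Q(A,\phi)=(*d_{A_0}A-d_{A_0}{*\phi},\ d_{A_0}{*A}),
 \qquad (A,\phi)\in\Omega_+ .
\]
This operator is self-adjoint and elliptic, and $Q^2$ is the Hodge
Laplacian of $d_{A_0}$. Thus $L^2(\Omega_+)$ has an orthonormal basis
of smooth eigenforms $e_i$, whose eigenvalues satisfy
$|\lambda_i|\to\infty$ (see~\cite{Gilkey}). By Hodge theory and the
assumption on cohomology, $\operatorname{Ker}Q=0$, so
\[
 \rho=\min_i|\lambda_i|>0 .
\]

For an integer $q\ge0$, let $H_q\supset\Omega_+$ be the Sobolev space
with norm
\[
 \|u\|_q^2=\sum_i(1+\lambda_i^2)^q\,|(u,e_i)_+|^2 .
\]
Fix an integer $p$ so large that
\begin{equation}\label{eq:tau}
 \sum_i|\tau_i|<\infty,\qquad\text{where}\quad
 \tau_i=(1+\lambda_i^2)^{-p}\lambda_i .
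\end{equation}
The vectors $h_i=(1+\lambda_i^2)^{-p/2}e_i$ form an orthonormal basis
of $H=H_p$. Following~\cite{MN}, we take an abstract Wiener space
$(B,H,\mu)$ with $B^*=H_{p+p_0}\subset H$ for a suitable integer
$p_0>0$, and we write $\E$ for integration in $x$ against $\mu$.
For $u\in B^*$, the pairing $\langle x,u\rangle$ is a centered Gaussian
variable of variance $\|u\|_p^2$. In particular, the variables
$\xi_i=\langle x,h_i\rangle$ are independent and standard normal.
By \eqref{eq:tau}, the series
\[
 CS(x)=\sum_i\tau_i\,\xi_i^2
\]
converges absolutely almost everywhere.

From now on the spaces $H_q$ and $B^*$ are complexified, and
$\langle x,u\rangle$ is complex linear in $u$. The point $x\in B$
remains real. We call a diagonal operator $R$, given by
$Rh_i=\theta_ih_i$ with $\theta_i\in\mathbb C$, \emph{admissible with
constant $c_R$} if $|\theta_i|\le c_R(1+\lambda_i^2)^{p/2}$ for all
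$i$. In that case
\begin{equation}\label{eq:adm}
 \|Ru\|_q\le c_R\|u\|_{q+p}\qquad(q\ge0).
\end{equation}

\section{Stochastic holonomy}
\label{sect:3}
Fix $\epsilon>0$, and let $\mathcal R_\epsilon$ be de Rham's
regularization operator on the currents of $M$. We need two of its
properties (see \cite[\S15]{deRham}).
\begin{itemize}
\item[(a)] There is a linear operator $\mathcal R_\epsilon^*$ on smooth
 forms such that
 $(\mathcal R_\epsilon T)[\varphi]=T[\mathcal R_\epsilon^*\varphi]$
 for all currents $T$ and smooth forms $\varphi$.
\item[(b)] For every current $T$, the current $\mathcal R_\epsilon T$
 is a smooth form.
\end{itemize}
For a smooth loop $\gamma:[0,1]\to M$, let $\gamma[0,t]$ be the current
of integration along $\gamma|_{[0,t]}$, and put
\[
 C^\epsilon_\gamma(t)=*\mathcal R_\epsilon\gamma[0,t],\qquad
 \tilde C^{\epsilon,\alpha}_\gamma(t)
 =(I+Q^2)^{-p}\bigl(C^\epsilon_\gamma(t)\otimes E_\alpha,\,0\bigr).
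\]
The second vector is written
$\tilde C^\epsilon_\gamma(t)^\alpha\otimes E_\alpha$ in~\cite{MN}.
The following lemma is all that the proof requires of it.

\begin{lemma}\label{lem:1}
For every $q\ge0$, the curve
$t\mapsto\tilde C^{\epsilon,\alpha}_\gamma(t)$ is of class $C^1$ in
$H_q$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the dual of the Banach space of $1$-forms of class
$C^1$ on $M$. The functionals
$\delta_t[\varphi]=\varphi(\dot\gamma(t))$ form a Lipschitz curve in
$\mathcal E$, so $\gamma[0,t]=\int_0^t\delta_\tau\,d\tau$ is a $C^1$
curve in $\mathcal E$.
By (b), the linear map
$\Lambda T=((*\mathcal R_\epsilon T)\otimes E_\alpha,0)$ takes
$\mathcal E$ into $H_q$. By (a), each coordinate $(\Lambda T,e_i)_+$ is
the value of $T$ on a fixed smooth form, and so is continuous in $T$.
Hence $\Lambda$ has a closed graph and is bounded. Finally,
$(I+Q^2)^{-p}$ is bounded on $H_q$.
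\end{proof}

Let $R$ be admissible. By Lemma~\ref{lem:1} and \eqref{eq:adm},
$R\tilde C^{\epsilon,\alpha}_\gamma(t)$ is a $C^1$ curve in $B^*$.
Therefore
\begin{equation}\label{eq:path}
 (Rx)^\epsilon_\gamma(t)=\sum_{\alpha=1}^d
 \bigl\langle x,R\tilde C^{\epsilon,\alpha}_\gamma(t)\bigr\rangle E_\alpha
\end{equation}
is a $C^1$ path in $\mathfrak g\otimes\mathbb C$ for \emph{every}
$x\in B$. Given a finite-dimensional representation of $G$, we regard
$Y(t)=\int_{\gamma[0,t]}A_0+(Rx)^\epsilon_\gamma(t)$ as a path of
matrices. The \emph{regularized stochastic holonomy} is
\begin{equation}\label{eq:hol}
 W^\epsilon_\gamma(Rx)=I+\sum_{r=1}^\infty
 \int_{1\ge t_1\ge\dots\ge t_r\ge0}dY(t_1)\cdots dY(t_r).
\end{equation}
When the $r$-th integral is multiplied out, $\binom rl$ of its terms
contain exactly $l$ factors $d(Rx)^\epsilon_\gamma$. We denote the sum
of these terms over all $r\ge l$ by $Z^\epsilon_\gamma(l)$, with $I$
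included in $Z^\epsilon_\gamma(0)$.

These are the definitions of~\cite{MN}. For $R=R_k$, the path
\eqref{eq:path} is introduced there as a continuous modification of a
Gaussian process. Our path is such a modification, and any two of them
coincide almost surely, so the integrals over $B$ are the same.

\section{Stochastic Wilson line}
\label{sect:4}
Fix smooth loops $\gamma_1,\dots,\gamma_s$ and finite-dimensional
representations $\pi_1,\dots,\pi_s$ of $G$. The \emph{regularized Wilson
line} and its homogeneous parts are
\[
 F^\epsilon_{A_0}(Rx)=\prod_{j=1}^s\Tr_{\pi_j}W^\epsilon_{\gamma_j}(Rx),
 \qquad
 F^{\epsilon,m}_{A_0}(Rx)=\sum_{l_1+\dots+l_s=m}\ \prod_{j=1}^s
 \Tr_{\pi_j}Z^\epsilon_{\gamma_j}(l_j).
\]
On the compact space $S=\{1,\dots,s\}\times\{1,\dots,d\}\times[0,1]$,
define
\[
 u(j,\alpha,t)=\frac{d}{dt}\tilde C^{\epsilon,\alpha}_{\gamma_j}(t),
 \qquad c=\max_{\omega\in S}\|u(\omega)\|_{2p}.
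\]
By Lemma~\ref{lem:1}, $u$ is continuous into every $H_q$, and so
$c<\infty$. For $\bw=(\omega_1,\dots,\omega_m)\in S^m$, put
\[
 P_{\bw}(Rx)=\langle x,Ru(\omega_1)\rangle\cdots
 \langle x,Ru(\omega_m)\rangle .
\]
This is a continuous function of $(x,\bw)$. For $m=0$, the space $S^0$
is a point and $P_{\bw}=1$.

\begin{lemma}\label{lem:2}
There are constants $K,b>0$ and complex measures $\nu_m$ on $S^m$, of
total variation $\|\nu_m\|\le Kb^m/m!$, such that for every admissible
$R$ and every $x\in B$ the series above converge absolutely, and
\[
 F^\epsilon_{A_0}(Rx)=\sum_{m=0}^\infty F^{\epsilon,m}_{A_0}(Rx),\qquad
 F^{\epsilon,m}_{A_0}(Rx)=\int_{S^m}P_{\bw}(Rx)\,\nu_m(d\bw).
\]
\end{lemma}

\begin{proof}
Write $w(\omega)=\langle x,Ru(\omega)\rangle$. Along $\gamma_j$,
\[
 dY(t)=\pi_j\bigl(A_0(\dot\gamma_j(t))\bigr)\,dt
 +\sum_\alpha w(j,\alpha,t)\,\pi_j(E_\alpha)\,dt .
\]
Choose $a>0$ such that, in operator norm,
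$\|\pi_j(A_0(\dot\gamma_j(t)))\|\le a$ and
$\sum_\alpha\|\pi_j(E_\alpha)\|\le a$ for all $j$ and $t$.

Consider one term of the $r$-th integral in \eqref{eq:hol} with $l$
factors $w$, and integrate out the other $r-l$ time variables. The
result is the integral of $w(\omega_1)\cdots w(\omega_l)$ against a
matrix-valued measure on $S^l$ that does not depend on $w$. The total
variation of this measure is at most $a^r/r!$, because the simplex has
volume $1/r!$. Adding these measures gives
\[
 Z^\epsilon_{\gamma_j}(l)=\int_{S^l}w(\omega_1)\cdots w(\omega_l)\,
 \kappa_{j,l}(d\bw),\qquad
 \|\kappa_{j,l}\|\le\sum_{r\ge l}\binom rl\frac{a^r}{r!}
 =e^a\frac{a^l}{l!}.
\]
Since $w$ is bounded, the double series in $r$ and $l$ converges
absolutely. Thus
$W^\epsilon_{\gamma_j}(Rx)=\sum_lZ^\epsilon_{\gamma_j}(l)$, and the $s$
series of traces may be multiplied out. The asserted formulas follow
with
\[
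 \nu_m=\sum_{l_1+\dots+l_s=m}
 (\Tr\kappa_{1,l_1})\otimes\dots\otimes(\Tr\kappa_{s,l_s}).
\]
By the multinomial theorem, the bound on $\|\nu_m\|$ holds with $b=sa$
and $K=e^{sa}\prod_j\dim\pi_j$.
\end{proof}

\begin{lemma}\label{lem:3}
For $u_1,\dots,u_m\in B^*$,
\[
 \E\bigl|\langle x,u_1\rangle\cdots\langle x,u_m\rangle\bigr|
 \le\sqrt{m!}\;\|u_1\|_p\cdots\|u_m\|_p .
\]
\end{lemma}

\begin{proof}
For $m\le1$ this follows from the Schwarz inequality. Let $m\ge2$.
A standard normal variable $\xi$ satisfies $\E|\xi|^m\le\sqrt{m!}$, by
induction from $\E|\xi|^{l+2}=(l+1)\E|\xi|^l$.
If $u=u'+\ii u''$ with $u',u''$ real, then
$|\langle x,u\rangle|^2=\langle x,u'\rangle^2+\langle x,u''\rangle^2$.
The triangle inequality in $L^{m/2}(\mu)$ therefore gives
$\E|\langle x,u\rangle|^m\le\sqrt{m!}\,\|u\|_p^m$.
Now apply H\"older's inequality.
\end{proof}

By \eqref{eq:adm} we have $\|Ru(\omega)\|_p\le c\,c_R$. Hence
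Lemmas~\ref{lem:2} and~\ref{lem:3} give our basic estimate:
\begin{equation}\label{eq:basic}
 \|\nu_m\|\,\sup_{\bw\in S^m}\E|P_{\bw}(Rx)|
 \le K\,\frac{(b\,c\,c_R)^m}{\sqrt{m!}} .
\end{equation}
The right side is summable in $m$, whatever the value of $c_R$.
So $F^\epsilon_{A_0}(Rx)$ is integrable, and Fubini's theorem shows
that, for every bounded measurable function $g$ on $B$,
\begin{equation}\label{eq:fubini}
 \E\bigl[F^\epsilon_{A_0}(Rx)\,g\bigr]
 =\sum_{m=0}^\infty\int_{S^m}\E\bigl[P_{\bw}(Rx)\,g\bigr]\,\nu_m(d\bw),
\end{equation}
where the $m$-th term equals $\E[F^{\epsilon,m}_{A_0}(Rx)\,g]$.

\section{Definition and expansion theorem}
\label{sect:5}
We define $I_{CS}(F^\epsilon_{A_0})$ by \eqref{eq:def}, the upper limit
being taken separately for the real and imaginary parts.
The level $k$ may be any positive real number. Besides $R_k$ we use
\[
 R_{n,k}=\sqrt n\,\bigl\{I-2\ii nk(I+Q^2)^{-p}Q\bigr\}^{-1/2}.
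\]
The eigenvalues of $R_{n,k}$ and $R_k$ on $h_i$ are, respectively,
\begin{equation}\label{eq:eig}
 \bigl(n^{-1}-2\ii k\tau_i\bigr)^{-1/2}
 \qquad\text{and}\qquad\bigl(-2\ii k\tau_i\bigr)^{-1/2}.
\end{equation}
Both have modulus at most
$(2k|\tau_i|)^{-1/2}\le(2k\rho)^{-1/2}(1+\lambda_i^2)^{p/2}$.
Hence $R_{n,k}$ and $R_k$ are admissible with the same constant
$(2k\rho)^{-1/2}$. The operator $\sqrt nI$ is admissible as well, and
$R_{n,k}$ has norm at most $\sqrt n$ on every $H_q$.

\begin{lemma}\label{lem:4}
We have $Z_n\ne0$, and for $u_1,\dots,u_m\in B^*$,
\begin{equation}\label{eq:rot}
 \frac1{Z_n}\E\Bigl[e^{\ii kCS(\sqrt nx)}
 \prod_{l=1}^m\langle x,\sqrt n\,u_l\rangle\Bigr]
 =\E\Bigl[\prod_{l=1}^m\langle x,R_{n,k}u_l\rangle\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
For a standard normal variable $\xi$ and an integer $l\ge0$,
\[
 \E\bigl[\xi^l\,e^{(1-z)\xi^2/2}\bigr]
 =z^{-1/2}\,\E\bigl[(z^{-1/2}\xi)^l\bigr]
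 \qquad(\operatorname{Re}z>0).
\]
Indeed, this is a change of scale when $z>0$, and both sides are
holomorphic in $z$. Put $z_i=1-2\ii nk\tau_i$. Then
$e^{\ii kCS(\sqrt nx)}=\prod_ie^{(1-z_i)\xi_i^2/2}$, and each factor
has modulus one. Let $l_i\ge0$ be integers, almost all zero.
Independence and dominated convergence give
\[
 \E\Bigl[e^{\ii kCS(\sqrt nx)}\prod_i\xi_i^{l_i}\Bigr]
 =\Bigl(\prod_iz_i^{-1/2}\Bigr)\,
 \E\Bigl[\prod_i(z_i^{-1/2}\xi_i)^{l_i}\Bigr].
\]
Taking all $l_i=0$, we find $Z_n=\prod_iz_i^{-1/2}$. This product is
nonzero because $\sum_i|z_i-1|<\infty$ by \eqref{eq:tau}.
Since $R_{n,k}h_i=\sqrt n\,z_i^{-1/2}h_i$, the same formula proves
\eqref{eq:rot} when each $u_l$ is one of the $h_i$.
Both sides of \eqref{eq:rot} are multilinear in $u_1,\dots,u_m$, and
are continuous for the norm $\|\cdot\|_p$ by Lemma~\ref{lem:3}.
The span of the $h_i$ is dense for this norm, so \eqref{eq:rot} holds in
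general.
\end{proof}

We can now prove the theorem of the Introduction, in a more precise
form.

\begin{theorem}\label{thm:1}
Let $\epsilon>0$ and $k>0$. The upper limit in \eqref{eq:def} is a
limit, and
\begin{equation}\label{eq:main}
\begin{aligned}
 I_{CS}(F^\epsilon_{A_0})
 &=\lim_{n\to\infty}\int_BF^\epsilon_{A_0}(R_{n,k}x)\,\mu(dx)\\
 &=\int_BF^\epsilon_{A_0}(R_kx)\,\mu(dx)
 =\sum_{m=0}^\infty k^{-m/2}J^{\epsilon,m}_{CS}.
\end{aligned}
\end{equation}
The coefficients $J^{\epsilon,m}_{CS}$ do not depend on $k$, vanish for
odd $m$, and satisfy $|J^{\epsilon,m}_{CS}|\le K\beta^m/\sqrt{m!}$,
where $\beta=bc/\sqrt{2\rho}$. In particular, for every positive
integer $N$ and all $k\ge1$,
\begin{equation}\label{eq:rem}
 \Bigl|I_{CS}(F^\epsilon_{A_0})-\sum_{m<N}k^{-m/2}J^{\epsilon,m}_{CS}\Bigr|
 \le k^{-N/2}\,K\sum_{m\ge N}\frac{\beta^m}{\sqrt{m!}}
 =O(k^{-N/2}).
\end{equation}
\end{theorem}

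\begin{proof}
\textit{Step $1$}.
Apply \eqref{eq:fubini} first with $R=\sqrt nI$ and
$g=Z_n^{-1}e^{\ii kCS(\sqrt nx)}$, and then with $R=R_{n,k}$ and $g=1$.
By Lemma~\ref{lem:4}, the two right sides have the same integrands.
Hence, for every $n$,
\[
 \frac1{Z_n}\E\bigl[F^\epsilon_{A_0}(\sqrt nx)\,e^{\ii kCS(\sqrt nx)}\bigr]
 =\E\bigl[F^\epsilon_{A_0}(R_{n,k}x)\bigr].
\]

\textit{Step $2$}.
As $n\to\infty$, the first number in \eqref{eq:eig} tends to the
second. Both are bounded by $(2k\rho)^{-1/2}(1+\lambda_i^2)^{p/2}$, and
$u(\omega)\in H_{2p}$. Dominated convergence in the sum defining the
norm therefore gives $\|R_{n,k}u(\omega)-R_ku(\omega)\|_p\to0$ for each
$\omega\in S$. By Lemma~\ref{lem:3} and multilinearity,
\[
 \E[P_{\bw}(R_{n,k}x)]\longrightarrow\E[P_{\bw}(R_kx)]
 \qquad(\bw\in S^m).
\]
The bound \eqref{eq:basic}, with $c_R=(2k\rho)^{-1/2}$, is uniform in
$n$. So we may pass to the limit under the sum and the integrals in
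\eqref{eq:fubini}, and
$\E[F^\epsilon_{A_0}(R_{n,k}x)]\to\E[F^\epsilon_{A_0}(R_kx)]$.
Together with Step~1, this proves the first two equalities in
\eqref{eq:main}.

\textit{Step $3$}.
The last equality in \eqref{eq:main} is \eqref{eq:fubini} with $R=R_k$
and $g=1$. Let $R_1$ denote $R_k$ for $k=1$. Then $R_k=k^{-1/2}R_1$, so
\begin{equation}\label{eq:coef}
 J^{\epsilon,m}_{CS}=\int_{S^m}\E[P_{\bw}(R_1x)]\,\nu_m(d\bw).
\end{equation}
This does not depend on $k$, and it vanishes for odd $m$ because $\mu$
is invariant under $x\mapsto-x$. The bound on $J^{\epsilon,m}_{CS}$ is
\eqref{eq:basic} for $R=R_1$. Summing it over $m\ge N$ gives
\eqref{eq:rem}.
\end{proof}

Since the series in \eqref{eq:main} converges for all $k>0$, it defines
an entire function of $1/k$. It also follows that $k^{N/2}$ times the
remainder tends to $J^{\epsilon,N}_{CS}$ as $k\to\infty$.

\section{Example}
\label{sect:6}
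The coefficients \eqref{eq:coef} can be evaluated by Wick's formula:
the expectation of a product of centered jointly Gaussian variables is
the sum, over all pairings, of the products of the covariances
(see~\cite[Chapter~1]{Janson}). For real $v,v'\in\Omega_+$, expansion in
the basis $\{h_i\}$ gives
\begin{equation}\label{eq:prop}
 \E\bigl[\langle x,R_1(I+Q^2)^{-p}v\rangle\,
 \langle x,R_1(I+Q^2)^{-p}v'\rangle\bigr]
 =\frac{\ii}{2}\,(Q^{-1}v,v')_+ .
\end{equation}
The measures $\nu_m$ do not involve $p$ or $B$. Hence
$I_{CS}(F^\epsilon_{A_0})$ is independent of both choices.

Now let $G=SU(2)$ with its standard representation, and let
$E_1,E_2,E_3$ be orthonormal for the basic inner product $-\Tr XY$.
Let $\gamma_1,\gamma_2$ be disjoint embedded loops in an open set
$U\cong\mathbb R^3$ on which $A_0$ vanishes, and let $L$ be their
linking number in $U$. Write $F_j=\Tr W^\epsilon_{\gamma_j}$.
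We show that, for sufficiently small $\epsilon$,
\begin{equation}\label{eq:ex}
 I_{CS}(F_1F_2)-I_{CS}(F_1)\,I_{CS}(F_2)=-\frac{3L^2}{8k^2}+O(k^{-3}).
\end{equation}

\textit{Step $1$}.
For small $\epsilon$, the $2$-forms $\mathcal R_\epsilon\gamma_j$ are
compactly supported Poincar\'e duals of the $\gamma_j$ in disjoint
tubular neighborhoods, by de Rham's homotopy
formula~\cite[\S15]{deRham}. Thus $\mathcal R_\epsilon\gamma_j=d\eta_j$
with $\eta_j$ compactly supported in $U$, and
$\int\eta_2\wedge d\eta_1=\pm L$ (see~\cite[\S17]{BT}).

Put $v_j^\alpha=(*d\eta_j\otimes E_\alpha,0)$. The $3$-form part of
$Qv_1^\alpha$ is zero, and $Q^2$ preserves degrees. So the $3$-form
part of $Q^{-1}v_1^\alpha=Q^{-2}Qv_1^\alpha$ is zero too. Since
$v_2^{\alpha'}$ and $Q(\eta_2\otimes E_{\alpha'},0)$ have the same
$1$-form part,
\[
 (Q^{-1}v_1^\alpha,v_2^{\alpha'})_+
 =\bigl(v_1^\alpha,(\eta_2\otimes E_{\alpha'},0)\bigr)_+
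 =\pm L\,\delta_{\alpha\alpha'} .
\]
By \eqref{eq:prop}, the variables
$X_j^\alpha=\langle x,R_1\tilde C^{\epsilon,\alpha}_{\gamma_j}(1)\rangle$
satisfy $\E[X_1^\alpha X_2^{\alpha'}]=\pm\ii L\,\delta_{\alpha\alpha'}/2$.

\textit{Step $2$}.
The parts of $F_j(R_1x)$ of degrees $0$, $1$ and $2$ are $2$, $0$ and
$-\frac12\sum_\alpha(X_j^\alpha)^2$. By Theorem~\ref{thm:1}, the left
side of \eqref{eq:ex} is therefore a power series in $1/k$ that starts
with $k^{-2}$ times the covariance of the two quadratic parts.
By Wick's formula, this covariance is
\[
 \frac12\sum_{\alpha,\alpha'}\E[X_1^\alpha X_2^{\alpha'}]^2
 =-\frac{3L^2}{8},
\]
which proves \eqref{eq:ex}. The same coefficient of $k^{-2}$ occurs in
the expression $3e^{-\ii L/4k}+e^{3\ii L/4k}$ given
in~\cite[Section~6]{MN} for loops in $S^3$.

\end{document}
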